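# Abundance for demi-normal surfaces without log canonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enokizono and Moriyama proved that a nef log canonical divisor on a normal surface over an algebraically closed field is semiample, provided the coefficients are at most one. We prove this for demi-normal surfaces over an excellent base, with no semi-log canonical assumption. We also allow arbitrary nonnegative rational coefficients. In that case the only obstruction to abundance lies on an explicit curve, which is empty for a boundary.

## 1. Introduction

Let $S$ be an excellent noetherian scheme with a dualizing complex, for example a scheme of finite type over a field or over $\mathbb Z$. A *demi-normal surface* is a reduced $S_2$ scheme of pure dimension two whose local rings in codimension one are regular or nodes [Kol13, §5.1]. It may be reducible. Divisors on it are assumed to have no component in the conductor.

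Let $X\to S$ be proper, and suppose that $K_X+\Delta_X$ is nef over $S$. The best previous results giving semiampleness are the following. In all of them $\Delta_X$ is a *boundary*, meaning that its coefficients lie in $[0,1]$.

* **Normal surfaces with arbitrary singularities, over an algebraically closed field.** This is due to Enokizono–Moriyama [EM, Theorem 1.1]. It extends the log canonical (lc) and $\mathbb Q$-factorial cases [Fta, Fuj12, Tan14].
* **Lc surfaces over any field**, due to Tanaka [Tan20].
* **Semi-log canonical (slc) surfaces.** This is due to Abramovich–Fong–Kollár–McKernan [AFKM] in characteristic zero, Tanaka [Tan16] over algebraically closed fields of characteristic $p$, and Posva [Pos] over all fields of characteristic $p$.

The recent higher-dimensional preprints [OAI, Qin] concern lc or slc pairs. Hashizume's abundance theorem for non-lc pairs [Has] requires an additional ample divisor.

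For an effective divisor $\Delta=\sum d_iD_i$ with all $d_i>0$, put
$$N(\Delta)=\sum(\lceil d_i\rceil-1)D_i .$$
We regard it as the subscheme with ideal $\mathcal O(-N(\Delta))$. This ideal is the divisorial part of the maximal non-lc ideal of [FST]. The subscheme is empty exactly when $\Delta$ is a boundary.

**Theorem A.** *Let $X$ be a demi-normal surface, proper over $S$. Let $\Delta_X$ be any effective $\mathbb Q$-divisor such that $K_X+\Delta_X$ is $\mathbb Q$-Cartier and nef over $S$. Then $K_X+\Delta_X$ is semiample over $S$ if and only if its restriction to $N(\Delta_X)$ is semiample over $S$.*

**Theorem B.** *Let $X$ be a demi-normal surface, proper over $S$. Let $\Delta_X$ be a boundary $\mathbb R$-divisor such that $K_X+\Delta_X$ is $\mathbb R$-Cartier and nef over $S$. Then $K_X+\Delta_X$ is semiample over $S$.*

Theorem B contains the three results listed above. It extends [EM] to non-normal and reducible surfaces, to imperfect fields, and to mixed characteristic. Theorem A also removes the bound on the coefficients. To my knowledge, the non-normal case of Theorem B is new even over $\mathbb C$, and Theorem A is new even for smooth complex surfaces. Section 9 gives examples showing the limits of both statements. We do not use the main theorem of [EM].

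**Method.** We glue sections in the style of Fujino's admissible sections [Fuj00]. In the slc case this rests on the finiteness of pluricanonical representations of curves. That finiteness is false here: $\operatorname{Aut}(\mathbb P^1,2\cdot\infty)$ rescales $dt$ arbitrarily.

We show instead that the automorphisms arising from the gluing preserve a certain jet of a pluricanonical form, and that this forces finiteness. In characteristic zero there is a second obstruction, to extending sections across thickenings. We identify it with a sum of residues and choose the jets so that it vanishes.

## 2. Set-up

### 2.1. Quoted results

Besides standard intersection theory, duality and the structure theory of algebraic groups, we use the following.

**(K1)** [Tan18, Theorems 1.1 and 4.4, and the cone theorem there.] The cone theorem and the minimal model program (MMP) hold for $\mathbb Q$-factorial surfaces with a boundary, projective over a base that is quasi-projective over a regular excellent ring of finite dimension. If the MMP ends with a Mori fibre space over a point, then numerically trivial divisors on that space are $\mathbb Q$-linearly trivial.

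**(K2)** [Fta, Fuj12, Tan20.] For a projective lc surface pair over a field, a nef log canonical divisor is semiample.

**(K3)** [Lip78; Lip69, §§11, 27.] Excellent surfaces have resolutions. A regular surface proper over a noetherian ring is projective, and Castelnuovo's criterion holds for it. On a curve $A$ proper over an artinian ring with $H^1(\mathcal O_A)=0$, numerically trivial line bundles are trivial.

**(K4)** [Ati, GP]; see [EM, Lemma 3.1]. Let $Y$ be a $\mathbb P^1$-bundle over an elliptic curve, over an algebraically closed field of characteristic zero. If $\kappa(-K_Y)\le0$, then $Y=\mathbb P(\mathcal E)$, where either $\mathcal E=\mathcal O\oplus M$ with $M$ non-torsion of degree zero, or $\mathcal E$ is the non-split extension of $\mathcal O$ by $\mathcal O$.

### 2.2. Reduction to a local base

The "only if" part of Theorem A is trivial. Until the end of §7 we assume that $K_X+\Delta_X$ is semiample on $N(\Delta_X)$.

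Semiampleness can be checked over the completed strict henselizations of $S$ at closed points. These base changes are regular. They preserve demi-normality, dualizing sheaves, coefficients and our hypotheses. Any connected components of dimension less than two that appear are finite over the base and can be discarded.

By Cohen's theorem we may therefore assume that $S=\operatorname{Spec}R$, where $R$ is a complete regular local ring with **separably closed residue field $k$**. If $\operatorname{char}k=0$, then $R=k[[x_1,\dots,x_n]]$.

Call a closed subscheme *compact* if it is supported over the closed point of $S$. A non-compact integral curve is finite over $R$. Dualizing sheaves are taken relative to $R$. For compact $k$-schemes we identify them with those relative to $k$, by local duality.

### 2.3. A regular model

Take the minimal resolution of the normalization of $X$. The crepant pullback of $\Delta_X$ is effective. Repeatedly blow up points at which this divisor has multiplicity at least one and its support is not simple normal crossing (snc). This preserves effectivity, and it terminates by embedded resolution of curves. We obtain
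$$\mu:Y\to X,\qquad L:=K_Y+\Delta=\mu^*(K_X+\Delta_X),\qquad \Delta\ge0,$$
where $Y$ is regular, projective over $R$, and possibly disconnected.

Put $W=\lfloor\Delta\rfloor$ and $N=N(\Delta)$. Let $\Gamma$ be the sum of the components with coefficient $1$. Let $\Theta$ be the reduced sum of those with integral coefficient at least $2$. Then
$$W=N+\Gamma+\Theta,\qquad \Theta\le N.$$
The support of $\Delta$ is snc along $W$, and $\Delta$ has multiplicity less than one elsewhere. In particular $(Y,\Delta)$ is lc if $N=0$. The divisor $\Delta-N$ is a boundary with the same support as $\Delta$.

Let $N'\subset X$ be the scheme-theoretic image of $N$. The surjection $\mathcal O_{N'}\to\mathcal O_{N(\Delta_X)}$ has a kernel of finite length, so sections of line bundles lift along it. Hence
$$K_X+\Delta_X\text{ is semiample on }N',\quad\text{and } L\text{ is semiample on }N. \tag{1}$$

Throughout, $m$ denotes a sufficiently divisible positive even integer. Let $C$ be the normalization of $\Gamma$, that is, the disjoint union of its components. Put $B=\sum b_PP$, where $B|_{\Gamma_j}=(\Delta-\Gamma_j)|_{\Gamma_j}$. Adjunction identifies
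$$\mathcal O_Y(mL)|_C=\omega_C^{m}(mB).$$

Suppose $\operatorname{char}k=0$ and $b=b_P\ge2$ is an integer. The trace map of the finite scheme $bP$ is the residue
$$\operatorname{res}_P:\omega_C(bP)/\omega_C=\omega_{bP}\longrightarrow k.$$
It is bijective on $\omega_C(P)/\omega_C$. A generator of $\omega_{bP}^m$ has $m$-th roots in $\omega_{bP}$, and these differ by roots of unity. We call the generator **residue-free** if its roots have residue zero.

### 2.4. Two elementary facts

A *fibration* is a morphism $g$ from a component of $Y$ onto a regular curve $T$ with $g_*\mathcal O=\mathcal O_T$. We write $\Gamma^h$ for the horizontal part of $\Gamma$.

**Lemma 2.1.** *Let $F$ be a regular integral curve, proper over a field, and put $k'=H^0(\mathcal O_F)$. Let $B_F\ge0$ be a $\mathbb Q$-divisor with $\deg(K_F+B_F)=0$. Then either $B_F=0$ and $F$ has genus one, or $\deg_{k'}B_F=2$ and $F$ has genus zero. Moreover $r(K_F+B_F)\sim0$ whenever $rB_F$ is integral.*

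*Consequently, if $L$ has degree zero on the generic fibre of a fibration $g$, then $L\sim_{\mathbb Q}g^*L_T$ for some $L_T$.*

*Proof.* The first part is Riemann–Roch. It shows that $L$ is $\mathbb Q$-linearly equivalent to a vertical divisor. A nef vertical divisor is a combination of fibres, by Zariski's lemma. ∎

For a compact integral curve $E$ on a regular surface, put $d_E=h^0(\mathcal O_E)$. This number divides the intersection number of $E$ with any integral divisor. Adjunction gives
$$E^2\le0\ \Longrightarrow\ K\cdot E\ge-2d_E. \tag{2}$$

In §§3–5, $Y$ denotes one connected component of the model.

## 3. Vanishing and connectedness

The first lemma is a variant of [Kol13, Theorem 10.4] and of Enokizono's vanishing theorem (see [EM, §5]). It needs no snc hypothesis.

**Lemma 3.1.** *Let $E$ be a reduced compact curve on $Y$ and $\Phi$ a boundary $\mathbb Q$-divisor. Let $M$ be a divisor such that $M-K_Y-\Phi$ is numerically trivial on $E$. Assume:*

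1. *no connected component of $\operatorname{Supp}\Phi$ consists solely of components of $E$ having coefficient one in $\Phi$;*
2. *either $E$ is negative definite, or $E$ is the support of a fibre of a fibration for which $\Phi$ has a horizontal component.*

*Then $H^1(A,\mathcal O_A(M))=0$ for every effective divisor $A$ supported on $E$.*

*Proof.* Let $A\neq0$. We claim that $(A-\Phi)\cdot E_1<0$ for some component $E_1$ of $A$. Suppose not. Write $A-\Phi=A'-\Phi'$ as the difference of its positive and negative parts. Then $A'$ is supported on $A$, and $\Phi'$ has no component in common with $A$.

If $A'=0$, then $A\le\Phi$ and $\Phi-A$ is disjoint from $A$, contrary to the first assumption. If $A'\ne0$, then $A'^2\ge A'\cdot\Phi'\ge0$. By the second assumption and Zariski's lemma, $A'$ is a positive multiple of the fibre. But then $A'^2=0<A'\cdot\Phi'$. This proves the claim.

The kernel of $\mathcal O_A(M)\to\mathcal O_{A-E_1}(M)$ is a line bundle on $E_1$ of degree
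$$\deg\omega_{E_1}-(A-\Phi)\cdot E_1>\deg\omega_{E_1}.$$
Its $H^1$ vanishes, and we conclude by induction on $A$. ∎

By the theorem on formal functions, Lemma 3.1 gives the vanishing of $R^1$ for a morphism whose one-dimensional fibres satisfy its hypotheses.

The next lemma is Shokurov's connectedness principle (compare [Fuj00, §2]), with no bound on the coefficients.

**Lemma 3.2.**

(a) *Let $g:Y\to T$ be a fibration with $L\equiv_g0$. If a fibre $F$ contains a component of $W$, then $W\cap F$ is connected.*

(b) *Suppose that $Y$ is compact, $L\equiv0$, and $W$ has more than one connected component. Then it has exactly two. Moreover there is a fibration for which $\Gamma^h$ consists of two sections, one in each connected component.*

*Proof.* Put $D=W-\Gamma^h$ in (a) and $D=W$ in (b). Run the MMP for $K_Y+\Delta-D\equiv-D$, over $T$ in (a) and over $k$ in (b). Let $h:Y\to Y'$ be the result, and denote push-forwards by primes.

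Each contracted curve has negative square and positive intersection with the current push-forward of $D$. So it meets a component of that divisor other than itself. Inductively,
$$h(\operatorname{Supp}D\cup\operatorname{Exc}h)=\operatorname{Supp}D',\qquad h(\operatorname{Supp}W)=\operatorname{Supp}W'.$$
Lemma 3.1 with $\Phi=\{\Delta\}$ gives $R^1h_*\mathcal O_Y(-W)=0$. Thus $\mathcal O_{Y'}\to h_*\mathcal O_W$ is surjective, and $W\to h(W)$ has connected fibres. It suffices to argue on $Y'$.

(a) The divisor $D'$ meets the fibre $F'$. If $-D'$ is nef over $T$, then $D'$ is vertical and contains all of $F'$, and we are done.

Otherwise $Y'\to T$ is a Mori fibre space. Then $F'$ is irreducible and $D'$ has a horizontal component, whose coefficient in $\Delta'$ exceeds one. The horizontal degree of $\Delta'$ is at most two. So this component is a section and is the only horizontal component of $W'$. Hence $W'\cap F'$ is a point or all of $F'$.

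(b) Since $D'\neq0$, the MMP ends with a Mori fibre space. Any two curves meet on a surface of Picard number one, so its base is a curve. Its fibres are irreducible, and $W'$ has horizontal degree one or two. Therefore $W'$ can be disconnected only if it consists of two disjoint sections, each with coefficient one in $\Delta'$. ∎

## 4. Components on which $L$ is not big

Here "big" means big on the generic fibre of the map from $Y$ to its image in $S$. This is automatic when the map is generically finite.

**Proposition 4.1.** *If $L$ is not big, then it is semiample.*

*Proof.* If the image of $Y$ in $S$ is a curve, apply Lemma 2.1 to the Stein factorization. Otherwise $Y$ is compact and $L^2=0$. In this proof we replace $k$ by $H^0(\mathcal O_Y)$ and write $K=K_Y$.

**Step 1: the case $L\equiv0$.** If $N=0$, use (K2). Otherwise put $G=\Delta-\min(\Delta,1)$, with the minimum taken coefficientwise. It has the same support as $N$.

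The MMP for $K+\Delta-G\equiv-G$ is crepant for $L$ and ends with a Mori fibre space. If its base is a point, use (K1). If its base is a curve $T$, then $L\sim_{\mathbb Q}g^*L_T$ by Lemma 2.1, and some component of $N$ dominates $T$. By (1), $L$ is torsion on that component. Taking norms shows that $L_T$ is torsion.

**Step 2: reduction to $-K$ nef.** Now let $L\not\equiv0$. It suffices to prove:

$(*)$ *Some $\mathbb Q$-divisor numerically equivalent to a positive multiple of $L$ has Iitaka dimension at least one.*

Indeed, the moving part of a multiple of that divisor is orthogonal to $L$ and has square zero. It defines a fibration with $L$-trivial fibres. Lemma 2.1 then gives $L\sim_{\mathbb Q}g^*L_T$ with $\deg L_T>0$.

If $L\cdot\Delta>0$, then $L\cdot K<0$ and Riemann–Roch gives $(*)$. So assume that $L\cdot\Delta=L\cdot K=0$.

Let $c:Y\to Y_1$ contract a $(-1)$-curve $E$ with $L\cdot E=0$. Since $\Delta\cdot E>0$, a component of $\Delta$ other than $E$ meets $E$. Lemma 3.1 with $\Phi=\Delta-N$ gives $R^1c_*\mathcal O_Y(-N)=0$. Thus $c_*\mathcal O_N$ is the structure sheaf of a subscheme containing $N(c_*\Delta)$. By the projection formula, $c_*L$ is semiample on this subscheme.

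We may therefore contract such curves until none remain, keeping the semiampleness of $L|_N$. The snc condition is not used again in this proof.

Choose $r>0$ with $rL$ integral. We claim that $K+2rL$ is nef. Otherwise it is negative on a $K$-negative extremal curve $E$. The Picard number is at least two, so $E^2\le0$, and (2) forces $L\cdot E=0$. If $E^2=0$, then $E$ is numerically proportional to $L$, so $K\cdot E=0$. If $E^2<0$, then $E$ is an $L$-trivial $(-1)$-curve. Both are impossible.

Hence $K^2=(K+2rL)^2\ge0$. The Hodge index theorem gives $K\equiv aL$ and $\Delta\equiv(1-a)L$, with $a\le1$. If $a\ge0$, then (K2) applied to $K+\delta\Delta$ for small rational $\delta>0$ gives $(*)$. So assume $a<0$. Every component of $\Delta$ is then orthogonal to both $K$ and $\Delta$.

**Step 3: characteristic zero.** Suppose that $(*)$ fails, so that $\kappa(-K)\le0$. The divisor $-K$ is nef and not numerically trivial, and $K^2=0$. Hence $Y$ is rational or is a $\mathbb P^1$-bundle $q$ over an elliptic curve.

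Suppose $Y$ is rational. Riemann–Roch gives $D\in|-K|$, with $h^0(jD)=1$ and $h^1(jD)=0$ for all $j\ge0$. Therefore $H^0(\mathcal O_D(jD))=0$ for $j\ge1$. On the other hand $\Delta\sim_{\mathbb Q}bD$ with $b>1$, and $\kappa(D)=0$ forces $\Delta=bD$. So $N\ge D$, and $L\sim_{\mathbb Q}(b-1)D$ is semiample on $D$. This is a contradiction.

There remain the two surfaces of (K4), which we treat as in [EM, §3].

On the first, $K\sim-T_1-T_2$ for disjoint sections $T_i$ with non-torsion normal bundles. Any other $K$-trivial curve $E\sim cT_1+q^*\mathfrak b$ is disjoint from both sections. Restricting to $T_2$ and then to $T_1$ shows that no such curve exists. Thus $\Delta=b_1T_1+b_2T_2$ with $b_1+b_2>2$, say with $b_1>1$. Then $T_1\le N$, but $L|_{T_1}\sim_{\mathbb Q}(b_1-1)T_1|_{T_1}$ is not torsion. This is a contradiction.

On the second, $K\sim-2T_1$ for a section $T_1$ with trivial normal bundle. Any other $K$-trivial curve would be linearly equivalent to a multiple of $T_1$, giving $\kappa(-K)=1$. Thus $\Delta=bT_1$ with $b>2$, and $N\ge2T_1$.

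The bundle $\mathcal O_{2T_1}(T_1)$ is nontrivial: its direct image is the indecomposable bundle $\mathcal E$, whereas $q_*\mathcal O_{2T_1}$ splits. It lies in $\ker(\operatorname{Pic}2T_1\to\operatorname{Pic}T_1)\cong k$, so it is not torsion. This contradicts the semiampleness of $L\sim_{\mathbb Q}(b-2)T_1$ on $N$.

**Step 4: characteristic $p$.** This step adapts ideas of Mumford and Maşek on curves of canonical type [Mum, Maş].

Write $\Delta=\sum a_iD_i$, where the $D_i$ are disjoint connected integral divisors, each with coprime coefficients. Each $D_i$ is numerically a positive multiple of $L$, and $\chi(\mathcal O_{nD_i})=0$ for all $n$. We first reduce to the case where some $D=D_i$ satisfies
$$\mathcal O_D(D)\text{ is torsion.} \tag{3}$$

Suppose that some $a_i>1$, and put $D=D_i\le N$. Since $\chi(\mathcal O_D)=0$, the sheaf $\omega_D$ has a nonzero section. Let $D'<D$ be the largest subdivisor on which it vanishes. It induces a section of $\omega_D(-D')|_{D-D'}$ that is nonzero on every reduced component. Hence $D'^2=-D'\cdot(D-D')\ge0$. Zariski's lemma and coprimality force $D'=0$, so $\omega_D$ is trivial. Now $L|_D\sim_{\mathbb Q}(a_i-1)D|_D$ gives (3).

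Suppose that all $a_i\le1$. A seminormal curve on a regular surface has only nodes. Indeed, at a singular point the maximal ideal $\mathfrak m$ is the radical of the normalization $\bar A$, so $\dim\bar A/\mathfrak m=\dim\mathfrak m/\mathfrak m^2=2$. Thus if every $D_i$ is reduced and seminormal, the pair is lc and (K2) applies.

Otherwise choose $D=D_i$ that is non-reduced or not seminormal. Let $D^+$ be the seminormalization of $D_{\rm red}$. Then
$$\chi(\mathcal O_{D^+})\ge\chi(\mathcal O_{D_{\rm red}})=-\tfrac12D_{\rm red}^2\ge0,$$
and at least one inequality is strict. As $H^0(\mathcal O_{D^+})$ is a field, it follows that $H^1(\mathcal O_{D^+})=0$. By (K3), $\mathcal O(D)$ is trivial on $D^+$. A power of the Frobenius of $D$ factors through $D^+$, which gives (3).

In characteristic $p$, (3) implies that $\mathcal O(D)$ is torsion on every $nD$. We claim that the nondecreasing sequence $h^1(\mathcal O_{nD})=h^0(\mathcal O_{nD})$ is unbounded.

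Suppose it is constant for $n\ge n_0$, and extend scalars on these curves to $\bar k$. The kernel of the map of Picard schemes $\operatorname{Pic}_{(n+1)D}\to\operatorname{Pic}_{nD}$ is connected, since the vector group $H^1(\mathcal O_D(-nD))$ surjects onto it. For $n\ge n_0$ its Lie algebra is zero, so it is trivial.

Hence one fixed bundle $\mathcal O(lD)$, with $l>0$, is trivial on all $nD$. Its canonical section becomes a nilpotent function $\varphi$ on $nD$, with $\varphi^j\ne0$ for $jl<n$. So $h^0(\mathcal O_{nD})\ge n/l$, a contradiction. This proves the claim.

Finally, duality and Riemann–Roch give
$$h^0(K+nD)=\chi(\mathcal O_Y)+h^1(-nD)\ge\chi(\mathcal O_Y)+h^0(\mathcal O_{nD})-1.$$
Thus $K+nD$ satisfies $(*)$ for large $n$. ∎

## 5. Components on which $L$ is big

**Lemma 5.1.** *Suppose $L$ is big. Then $H^0(Y,mL)\to H^0(W,mL)$ is surjective for sufficiently divisible $m$. If the stable base locus of $L$ misses $W$, then $L$ is semiample.*

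*Proof.* The compact $L$-trivial curves form a finite negative definite configuration $E$. Choose $A\ge0$ with support $E$ that is negative on each component of $E$. By Nakai's criterion, $nL-A$ is ample for large divisible $n$.

Take $j\gg0$ and $m=jn$. Then $H^1(Y,mL-W-jA)=0$. Lemma 3.1 with $\Phi=\{\Delta\}$ gives $H^1(jA,mL-W)=0$. So $H^1(Y,mL-W)=0$, which proves the first assertion.

Since $mL-jA$ is globally generated, the stable base locus lies in $E$. A section that is nonzero at one point of a connected component $E_0$ of $E$ is nowhere zero on $E_0$. So it remains to treat the components $E_0$ disjoint from $W$.

Let $A_0$ be the part of $jA$ supported on such an $E_0$. Lemma 3.1 gives $H^1(\mathcal O_{A_0})=0$, so $mL$ is trivial on $A_0$ by (K3). Now $A_0$ is a connected component of $W+jA$, and $H^1(Y,mL-W-jA)=0$. Hence a trivializing section lifts to $Y$. ∎

**Proposition 5.2.** *Suppose $L$ is big. Let $u\in H^0(N+\Gamma,mL)$ be nowhere zero on $N\cap\Gamma$ and on the compact $L$-trivial components of $N$. If $\operatorname{char}k=0$, assume that $u|_C$ is residue-free at every point of $\Gamma\cap\Theta$. Then a power of $u$ extends to $Y$.*

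*Proof.* By Lemma 5.1 it suffices to extend a power of $u$ to $W$. The ideal of $N+\Gamma$ in $W$ is $I=\mathcal O_\Theta(-N-\Gamma)$, and $I^2=0$. The obstruction to extending $u$ is a class $o(u)\in H^1(\Theta,I(mL))$.

Suppose $\operatorname{char}k=p$. This group is an $R$-module of finite length, so a power of $p$ kills it. Taking powers of local lifts shows that $o(u^j)=ju^{j-1}o(u)$. This vanishes when $j$ is a large power of $p$.

Suppose $\operatorname{char}k=0$. We show that $o(u)$ vanishes on each connected component $\Theta_0$ of $\Theta$. We have
$$I(mL)|_{\Theta_0}=\omega_{\Theta_0}(M),\qquad M=mL-K_Y-W=(m-1)L+\{\Delta\},$$
and $M$ is nef on $\Theta_0$.

First assume that $\Theta_0$ has a nonzero non-compact part $\Theta_n$, and let $\Theta_c$ be its compact part. Since $\Theta_n$ is affine, the obstruction group is $H^1(\omega_{\Theta_c}(M+\Theta_n))$. It vanishes by duality, because $M+\Theta_n$ is nef and has positive degree on each connected component of $\Theta_c$.

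Now let $\Theta_0$ be compact. By duality the group vanishes unless $\mathcal O_{\Theta_0}(M)$ is trivial, so assume that it is. Then $L\equiv0$ on $\Theta_0$, and $\{\Delta\}$ misses $\Theta_0$. Near $\Theta_0$ we therefore have $\Delta=W_0+\Gamma$, where $W_0$ is the part of $W$ supported on $\Theta_0$.

Put $\mathcal L=\omega_Y(W_0+\Gamma)$. On $\Theta_0$, the bundle $\mathcal L^{m-1}=\mathcal O(M)$ is trivial, and $u$ trivializes $\mathcal L^m$. So $\mathcal L|_{\Theta_0}$ is trivial, and $u|_{\Theta_0}$ has an $m$-th root. As $m$ is invertible, this root lifts to an $m$-th root $v$ of $u$ on the thickening
$$U=W_0\cap(N+\Gamma).$$
The ideal of $U$ in $W_0$ is $I|_{\Theta_0}$. So it suffices to lift $v$ to $W_0$.

Consider the natural map from the first of the following sequences to the second:
$$0\to\omega_{\Theta_0}\to\mathcal L|_{W_0}\to\mathcal L|_U\to0,$$
$$0\to\omega_{W_0}\to\mathcal L|_{W_0}\to\omega_{W_0\cap\Gamma}\to0.$$
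The obstruction to lifting $v$ is $\partial v\in H^1(\omega_{\Theta_0})$, and the trace identifies this group with $k$. We have $W_0\cap\Gamma=\sum_{P\in\Theta_0\cap\Gamma}b_PP$. Compatibility of trace maps gives
$$\operatorname{Tr}(\partial v)=\pm\sum_{P\in\Theta_0\cap\Gamma}\operatorname{res}_P(v).$$
Every term is zero by hypothesis. ∎

## 6. Invariant sections

We return to the whole of $Y=\bigsqcup Y_i$. For each non-big component, Proposition 4.1 gives a morphism $f_i:Y_i\to Z_i$ with $f_{i*}\mathcal O=\mathcal O$ and $\dim Z_i\le1$, such that $mL|_{Y_i}$ is the pullback of an ample line bundle.

An $R$-automorphism of $C$ that preserves $B$ acts naturally on $\omega_C^m(mB)$. Invariance always refers to this action.

### 6.1. The involution $\tau$

Let $(A,\mathfrak m)$ be a node of $X$, with normalization $\bar A$. Its conductor is $\mathfrak m$. The algebra $\bar A/\mathfrak m$ has degree two over $A/\mathfrak m$, and is either étale or a purely inseparable field extension.

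Define $\tau$ to be the Galois involution on the components of $C$ over nodes of the first kind, and the identity on all other components. Then $\mu\tau=\mu$ on $C$.

The residue along the conductor of a generator of $\omega_A$ has trace zero. This follows from the exact sequence
$$0\to\omega_A\to\operatorname{Hom}(\mathfrak m,\omega_A)\to\omega_{A/\mathfrak m}\to0,$$
whose last map is the trace of the residue. In the étale case, $\tau$ therefore changes the sign of this residue. Since $m$ is even, local generators of $m(K_X+\Delta_X)$ pull back to $\tau$-invariant forms on $C$. In particular $\tau$ preserves $B$.

We obtain the usual descent criterion (compare [Kol13, Proposition 5.8]):

**(D)** *If $\xi\in H^0(Y,mL)$ and $\xi|_C$ is $\tau$-invariant, then $\xi^2$ descends to $X$.*

Indeed, $\xi$ is a section on the normalization of $X$, and by $S_2$ it suffices to check descent at the nodes. There $\xi$ is a generator from $X$ times some $a\in\bar A$. In the étale case, invariance gives $a\in A$. In the inseparable case, $a^2\in A$.

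### 6.2. The involution $\sigma$

We attach a fibration $g_i:Y_i\to T_i$ to certain non-big components.

* If $\dim Z_i=1$, take $g_i=f_i$.
* If $\dim Z_i=0$ and $W\cap Y_i$ has two connected components, take the fibration of Lemma 3.2(b).

In both cases $mL|_{Y_i}\sim g_i^*H_i$ for a line bundle $H_i$.

Whenever $\Gamma^h\to T_i$ is generically étale of degree two, let $\sigma$ act on the normalization of $\Gamma^h$ as the covering involution. Let $\sigma$ be the identity on the rest of $C$.

In the degree two case, $\Gamma^h$ is the whole horizontal part of $\Delta$. On the generic fibre $F$, the bundle $\omega_F(\Gamma^h)$ is trivial. By the residue theorem, the residue of a generator along $\Gamma^h$ has trace zero. As before, local sections of $H_i$ pull back to $\sigma$-invariant forms, and $\sigma$ preserves $B$.

### 6.3. An invariant jet

Fix a closed point $y\in W$. By (1), and since $k$ is infinite, there is a section $s\in H^0(N,mL)$, **pulled back from $N'\subset X$**, that is nowhere zero on:

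* the finite set $N\cap\Gamma$;
* the compact $L$-trivial components of $N$;
* the point $y$, if $y\in N$.

We define a finite subscheme $Q\subset C$, supported at the points with $b_P\ge1$, and a generator $\varepsilon$ of $\mathcal O_Q(mL)$.

1. Suppose $b_P=1$. Take $Q=P$ at this point. The fibre of $mL$ at $P$ is $\omega_{k(P)}^m$. Fix once and for all a generator $w_{k'}$ of $\omega_{k'}$ for each finite extension $k'\subset\bar k$ of $k$, and put $\varepsilon=w_{k(P)}^m$. Note that $k(P)$ has a unique $k$-embedding in $\bar k$.
2. Suppose $b_P>1$, and case 3 does not apply. Take $Q=(\lceil b_P\rceil-1)P$, which is the scheme $N\cap\Gamma$ at $P$. Put $\varepsilon=s|_Q$.
3. Suppose $\operatorname{char}k=0$ and $b_P\ge2$ is an integer. Take $Q=b_PP$, and let $\varepsilon$ be the unique residue-free extension of $s|_{(b_P-1)P}$.

To construct the extension in case 3, take an $m$-th root of $s$ in $\omega_C(b_PP)/\omega_C(P)$. It has a unique lift to $\omega_C(b_PP)/\omega_C$ with residue zero. Take the $m$-th power of that lift.

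Replacing $(m,s)$ by $(jm,s^j)$ replaces $\varepsilon$ by $\varepsilon^j$. We call this *passing to a power*.

**Lemma 6.1.** *The pair $(Q,\varepsilon)$ is invariant under $\sigma$ and $\tau$.*

*Proof.* Case 1 and the extension in case 3 are compatible with all $R$-automorphisms of $(C,B)$. So we need only show that $s|_{N\cap\Gamma}$ is invariant. For $\tau$, this holds because $s$ comes from $X$.

For $\sigma$, consider a fibration $g_i$ on which it acts nontrivially. Apply Lemma 3.1 to each fibre, with $M=-N$ and $\Phi=\Delta-N$. A connected component of $\operatorname{Supp}\Phi$ violating the first assumption would be a vertical part of $W$ disjoint from $\Gamma^h$. Lemma 3.2(a) excludes this.

Hence $R^1g_{i*}\mathcal O(-N)=0$, and $H_i\to g_{i*}\mathcal O_N(mL)$ is surjective. So, locally on $T_i$, the section $s$ comes from a section of $H_i$. Such sections are $\sigma$-invariant on $C$. ∎

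The next lemma replaces the finiteness of pluricanonical representations.

**Lemma 6.2.** *Let $\gamma$ be an $R$-automorphism of a component $C_0$ of $C$ that preserves $B$ and $\varepsilon$. If $L|_{C_0}$ is ample, then $\gamma$ has finite order. Otherwise $\gamma$ acts with finite order on $H^0(C_0,mL)$.*

*Proof.* A non-compact $C_0$ is integral and finite over $R$, so it has finitely many $R$-automorphisms.

Let $C_0$ be compact. The field $k'=H^0(\mathcal O_{C_0})$ is purely inseparable over $k$, so $\gamma$ is $k'$-linear. In the ample case we may pass to a power for which $mL|_{C_0}$ is very ample. So in both cases it suffices to prove that $\gamma$ has finite order on $V=H^0(C_0,mL)$. We may assume that $\gamma$ itself has infinite order.

*Suppose $C_0\cong\mathbb P^1_{k'}$.* Since $k'$ is separably closed, there is a coordinate $t$ in which one of the following holds.

* $\gamma(t)=\lambda t$, with $\lambda$ not a root of unity. Then $B=b_0[0]+b_\infty[\infty]$ with $b_0+b_\infty\ge2$. The action on the fibre of $mL$ at $0$ is multiplication by $\lambda^{m(1-b_0)}$. If $b_0>1$, this contradicts the invariance of $\varepsilon$. The same holds at $\infty$. So $b_0=b_\infty=1$, and $V$ is spanned by the invariant form $(dt/t)^m$.
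* $\operatorname{char}k=0$ and $\gamma(t)=t+1$. Then $B=b[\infty]$ with $b\ge2$. Suppose $b>2$. Then $Q\supset2[\infty]$, and on $2[\infty]$ we can write
$$\varepsilon=(c_0t^d+c_1t^{d-1})(dt)^m,\qquad d=m(b-2)>0,\quad c_0\ne0.$$
The translation replaces $c_1$ by $c_1+dc_0$, a contradiction. So $b=2$, and $V$ is spanned by the invariant form $(dt)^m$.

*Suppose $C_0\not\cong\mathbb P^1_{k'}$.* In characteristic zero, $C_0$ must be elliptic with $B=0$. Then $\gamma$ acts on $H^0(\omega_{C_0})$ by a root of unity.

In characteristic $p$, let $G$ be the Zariski closure of $\langle\gamma\rangle$ in the finite type group scheme $\operatorname{Aut}_{C_0/k'}$. It is smooth and commutative. It preserves $B$, so it acts on $V$. For large $n$, the subgroup $G'=p^nG^0$ is semi-abelian, because multiplication by $p^n$ kills the unipotent part over $\bar k$. It contains a positive power of $\gamma$.

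The torus of $G'$ is split. If it were nontrivial, then $\mathbb G_m$ would act nontrivially on $C_0$. The complement of the fixed locus would be the spectrum of a nontrivially graded one-dimensional domain. Inverting its homogeneous elements would show that the function field is $k'(t)$, which we have excluded. So $G'$ is an abelian variety, and it acts trivially on $V$. ∎

**Proposition 6.3.** *After passing to a power, $s$ extends to $u\in H^0(N+\Gamma,mL)$ such that $u(y)\ne0$, the form $u|_C$ is invariant under $\sigma$ and $\tau$, and $u|_Q=\varepsilon$.*

*Proof.* In the group $\mathcal G=\langle\sigma,\tau\rangle$, the cyclic subgroup $\langle\sigma\tau\rangle$ has index at most two. A power of $\sigma\tau$ preserves every component of $C$. By Lemmas 6.1 and 6.2, $\mathcal G$ acts through a finite group on the union of the $L$-ample components. It also acts through a finite group on $H^0(C,mL)$, and this remains true after passing to any power.

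We first construct $\theta\in H^0(C,mL)$ with $\theta|_Q=\varepsilon$, one component $C_0$ at a time.

If $L|_{C_0}$ is ample, then after passing to a power we can prescribe $\theta$ on any finite subscheme. If $y\in\Gamma$, we also require $\theta$ to be nonzero on the $\mathcal G$-orbits of the points over $y$. These orbits meet $C_0$ in a finite set.

If $L|_{C_0}$ is not ample, then $mL|_{C_0}$ is trivial by Lemma 2.1, and $Q\cap C_0$ has at most two points. We choose a nowhere vanishing $\theta$ as follows, where $k'=H^0(\mathcal O_{C_0})$.

* If there is no point, take any generator.
* If there are two points, then $(C_0,B)=(\mathbb P^1_{k'},[0]+[\infty])$. Take $(w_{k'}\,dt/t)^m$.
* Suppose there is one point and $\operatorname{char}k=p$. The ratio of $\varepsilon$ to a global generator is a unit in a local artinian $k'$-algebra with purely inseparable residue field. Some $p$-power of this unit lies in $k'$. Pass to that power and rescale the generator.
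* Suppose there is one point and $\operatorname{char}k=0$. If $Q\cap C_0$ is reduced, rescale a generator. Otherwise $(C_0,B)=(\mathbb P^1,2[\infty])$. The generators $c(dt)^m$ are residue-free, so the one with the correct value at $\infty$ restricts to $\varepsilon$.

Now replace $\theta$ by the product of its translates under the finite image of $\mathcal G$ in $\operatorname{Aut}H^0(C,mL)$, and pass to the corresponding power of $s$. The new $\theta$ is invariant and is nonzero at the points over $y$. It restricts to $\varepsilon$ by Lemma 6.1.

At a node of $\Gamma$, the two iterated residues differ by a sign. Since $m$ is even, case 1 of the definition of $\varepsilon$ shows that $\theta$ descends to $\Gamma$. It agrees with $s$ on the scheme $N\cap\Gamma$. So the two glue to the required $u$. ∎

## 7. Proof of Theorem A

Let $y\in W$ be a closed point and let $u$ be as in Proposition 6.3.

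**Claim.** *After passing to a power, there is $\xi\in H^0(Y,mL)$ with $\xi|_\Gamma=u|_\Gamma$. On the big components we can also arrange that $\xi|_N=u|_N$.*

On big components this is Proposition 5.2.

For the other components we use the following observation. On a connected reduced compact scheme, global functions form a finite purely inseparable extension of $k$. So every such function has a power in $k$.

*Suppose $\dim Z_i=0$.* Let $e$ be a generator of $\mathcal O_{Y_i}(mL)$. After passing to a power, $u/e$ is an element of $k$ on each connected component of $W_{\rm red}\cap Y_i$. If there are two components, then $\sigma$ exchanges the two sections of Lemma 3.2(b). Both $u$ and $e$ are $\sigma$-invariant, so the two constants agree. A multiple of $e$ is the required section.

*Suppose $\dim Z_i=1$.* Let $z$ run over the finitely many points whose fibre contains a component of $\Gamma$. By Lemma 3.2(a), the scheme $(W\cap f_i^{-1}(z))_{\rm red}$ is connected. After passing to a power, the restriction of $u$ to it is the pullback of some $e_z\in H_i\otimes k(z)$.

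If $\Gamma^h=0$, use the ampleness of $H_i$ to find a section of some $H_i^j$ with the values $e_z^j$, and pull it back.

If $\Gamma^h\ne0$, it has degree at most two over $Z_i$. The restriction of $u^2$ to $\Gamma^h$ is the pullback of a rational section $e$ of $H_i^2$. This is clear in degree one and in the inseparable case, and it follows from $\sigma$-invariance in the étale case. The section $e$ is regular because $Z_i$ is normal. Since $\Gamma^h$ meets every fibre, $e(z)=e_z^2$. Thus $f_i^*e$ agrees with $u^2$ on all of $\Gamma\cap Y_i$. This proves the claim.

Since $y\in W$ was arbitrary, the stable base locus of $L$ on each big component misses $W$. By Lemma 5.1 and Proposition 4.1, **$L$ is semiample on $Y$**. Let $f:Y\to Z$ be the associated morphism, with $f_*\mathcal O_Y=\mathcal O_Z$ and $mL\sim f^*H$ for an ample $H$.

Let $x\in X$ be a closed point, and choose a closed point $x'\in Y$ over it.

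* If $f(x')\notin f(\Gamma)$, pull back a section of a power of $H$ that vanishes on $f(\Gamma)$ but not at $f(x')$.
* If $f(x')\in f(\Gamma)$, choose a closed point $y\in\Gamma$ with $f(y)=f(x')$, and take the section $\xi$ of the claim. It comes from $Z$ and is nonzero at $y$, so it is nonzero at $x'$.

In both cases we have a section that is nonzero at $x'$ and is $\tau$-invariant on $C$. By (D), its square descends to a section on $X$ that is nonzero at $x$. Hence $K_X+\Delta_X$ is semiample. ∎

## 8. Proof of Theorem B

Here $S$ is again arbitrary. For a rational boundary, $N(\Delta_X)$ is empty and Theorem A applies. We reduce to this case by Shokurov's polytope method, as in [EM, §7].

Consider the boundaries $\Delta'$ supported on $\operatorname{Supp}\Delta_X$ for which $K_X+\Delta'$ is $\mathbb R$-Cartier. They form a rational polytope $\mathcal P$. On the minimal resolution $Y$ of the normalization, the pullback of $K_X+\Delta'$ is $K_Y+\sum d_l\Sigma_l$. Here the $\Sigma_l$ are finitely many fixed prime divisors, and the $d_l\ge0$ are rational affine functions on $\mathcal P$.

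Nefness over $S$ can be tested on the following curves contracted to closed points of $S$:

1. those among the $\Sigma_l$;
2. one curve on each component of $Y$ that maps to a point and has Picard number one;
3. the curves $E$, different from the $\Sigma_l$, with $E^2\le0$ and $K_Y\cdot E<0$.

Indeed, on a component that does not map to a point, every contracted curve has $E^2\le0$. On any other component, an extremal ray on which $K_Y+\sum d_l\Sigma_l$ is negative is either spanned by some $\Sigma_l$ or is $K_Y$-negative. In the latter case the cone theorem shows that it is spanned by a curve, whose square is nonpositive unless the Picard number is one.

By (2), after division by $d_E$ the conditions of the third kind read
$$\sum_l n_ld_l\ge r,\qquad n_l\in\mathbb Z_{\ge0},\quad r\in\{1,2\}.$$
For each $r$, only the coordinatewise minimal vectors $(n_l)$ matter. There are finitely many of these, by Dickson's lemma.

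So the nef locus in $\mathcal P$ is a rational polytope. Write $\Delta_X$ as a convex combination of its vertices, and apply Theorem A to each vertex. ∎

## 9. Limits of the statements

We work over $\mathbb C$. Let $E$ be an elliptic curve and $M$ a non-torsion line bundle of degree zero on $E$.

**The scheme structure of $N(\Delta_X)$ is needed.** On the second surface of (K4), take $\Delta_X=3T_1$, so that $N(\Delta_X)=2T_1$. The divisor $K_X+\Delta_X\sim T_1$ is nef and is trivial on $T_1$. It is not semiample, by Step 3 of Proposition 4.1.

**Cusps cannot be allowed in codimension one.** Let $X$ be the Weierstrass fibration $y^2z=x^3$ over $E$ with fundamental line bundle $M$. It is an integral Gorenstein surface, and $\omega_X$ is the pullback of $M$. So $K_X$ is numerically trivial but not torsion.

**Theorem B fails in dimension three, even for normal Gorenstein varieties.** Let
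$$X=\{x^4+y^4+z^4=0\}\subset\mathbb P_E(\mathcal O^{\oplus3}\oplus M),$$
where $x,y,z$ correspond to the trivial summands. This hypersurface is singular only along a curve, so it is normal. By adjunction, $\omega_X$ is again the pullback of $M$.
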